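\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\sym}{\mathrm{Sym}(n)}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
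\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Radon transforms without the tangent plane condition]{Ellipsoidal and hyperbolic Radon transforms without the tangent plane condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Radon transform $R_M$ over the quadrics $(x-s)^TA(x-s)=t$, where $s$ lies on a smooth hypersurface $S$ and $A$ lies in a manifold $M$ of invertible symmetric matrices. Webber, Holman and Quinto proved that $R_M$ satisfies the Bolker condition on a connected domain that meets no tangent plane to $S$, with a converse when $\dim M=0$. We give a necessary and sufficient condition for every $M$. We then show that stable inversion does not need the Bolker condition. If all singularities are visible, $R_M$ is injective and has an $L^2$ stability estimate of optimal order in two cases: when $S$ is any closed hypersurface and $M$ is arbitrary, of any signature, and when $S$ is arbitrary and $M$ is generic of positive dimension. Examples show that visibility alone is not enough, and that a Sobolev threshold appears for hyperboloids.
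\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Radon transform $R_M$ that integrates a compactly supported function on $\rn$, $n\ge2$, over the quadrics $(x-s)^TA(x-s)=t$. The center $s$ lies on a smooth hypersurface $S$, and $A$ ranges over a manifold $M$ of invertible symmetric matrices. Transforms of this kind model the data in photoacoustic, ultrasound and radar imaging. We determine exactly when $R_M$ satisfies the Bolker condition, and we prove stable invertibility in large classes of geometries where that condition fails.

In \cite{WHQ}, Webber, Holman and Quinto introduce $R_M$, extending the work of Nguyen and Pham on spheres \cite{NP}. Their main result, \cite[Theorem 3.1]{WHQ}, is that $R_M$ satisfies the Bolker condition on a connected open set $D$ if no tangent plane to $S$ meets $D$. We call this the \emph{tangent plane condition}. They prove a converse when $\dim M=0$. The condition is restrictive. For instance, it fails whenever $D$ is a non-convex domain with boundary $S$.

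In \cite{AFKNQ}, Ambartsoumian, Felea, Krishnan, Nolan and Quinto allow the tangent planes to meet $D$. For a single matrix, and for $S$ strictly convex or cylindrical, they show that the canonical relation has fold, cusp or blowdown singularities, and they study the normal operator. In \cite{WQ}, Webber and Quinto characterize the Bolker condition for spheres whose radius depends on the center, and use it to prove stability estimates.

More is known for spheres with centers on $S$. Closed surfaces are sets of injectivity \cite{ABK}, and the wave equation gives stability for functions supported inside them \cite{SU09}. In \cite{SU13}, Stefanov and Uhlmann show in the plane that singularities at mirror points can cancel, and that a closed curve of centers together with compact support prevents this. The wave equation arguments rely on a positive energy and a finite speed of propagation. Neither is available for hyperboloids.

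We prove three main results. The first, Theorem \ref{thm:bolker}, is a necessary and sufficient condition for the Bolker condition, for all $S$, $M$ and $D$. The tangent plane is replaced by an explicit affine subspace of it, which can shrink to a point.

The other two concern the estimate that the Bolker condition is normally used to prove:
\begin{equation}\label{stab}
\norm{f}_{H^r}\le C\norm{\varphi R_Mf}_{H^{r+(n-1)/2}},\qquad f\in H^r(\rn),\ \supp f\subset K .
\end{equation}
Here $K$ is a compact set disjoint from $S$, and $\varphi$ is a smooth cutoff on $S\times M$. The order $(n-1)/2$ cannot be lowered, and \eqref{stab} requires every singularity in the interior of $K$ to be conormal to one of the quadrics (Proposition \ref{prop:necessary}). We show that a transversal form of this visibility requirement is sufficient in the following cases, wherever the tangent planes lie.
\begin{itemize}
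\item \emph{$S$ is closed and $M$ is arbitrary} (Theorems \ref{thm:inj} and \ref{thm:closed}). Then \eqref{stab} holds for all $r<1$. It holds for all $r$ in the case of ellipsoids. If $K$ lies inside $S$, it holds for all $r$ and every signature, with no further hypothesis. In general it can fail at $r=1$ (Proposition \ref{prop:threshold}).
\item \emph{$S$ is arbitrary and $M$ is generic, with $\dim M\ge1$} (Theorems \ref{thm:nonres} and \ref{thm:generic}). Then \eqref{stab} holds for all $r$. Thus one extra parameter is enough. An explicit $M$ of dimension $2n-2$ works for all $S$ at once.
\end{itemize}
Some such hypothesis on $S$ or $M$ is needed (Example \ref{ex:coxeter}). For a single definite matrix, the first case is close to the known results for spheres. Its main new content is for indefinite matrices and for families.

For closed $S$, we identify the data with the boundary values of a solution to a non-elliptic Schr\"odinger equation. Conservation of mass then takes the place of the energy estimate. We bound the flux by the Rellich multiplier method, which is standard in control theory \cite{LLT,Mach}. Our injectivity proofs follow the analytic wavefront method of Boman and Quinto \cite{BQ}. They also use moments and extremal points, as in Agranovsky and Quinto \cite{AQ}. The role of the extra parameter is analogous to that of the third dimension for the X-ray transform with fold caustics \cite{SU12}.

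Section \ref{sect:defns} collects the results that we quote. Section \ref{sect:theory} treats the Bolker condition and mirror points. Closed surfaces are the subject of section \ref{sect:closed}, and arbitrary surfaces that of section \ref{sect:general}. We end with the questions that remain open.

\section{Definitions from microlocal analysis}\label{sect:defns}

We write $\ip{\sigma}=(1+\sigma^2)^{1/2}$, $\ip{\nabla}=(1-\Delta)^{1/2}$ and $\dot{\rr}=\rr\setminus\{0\}$. ``Analytic'' means real analytic. For compact $K$, the space $H^r_K$ consists of the elements of $H^r(\rn)$ supported in $K$. The smooth and analytic wavefront sets are $\WF$ and $\WF_a$. A covector $\rho$ lies outside the Sobolev wavefront set $\WF^r(f)$ if $f=f'+f''$ with $f'\in H^r$ and $\rho\notin\WF(f'')$.

Let $D\subset\rn$ be open and let $Y$ be a manifold with $\dim Y\ge n$. By a \emph{Radon transform} we mean an operator
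\[
Rf(y)=\int_D a(y,x)\,\delta(\Psi(y,x))f(x)\dd x,\qquad y\in Y,
\]
where $a$ is smooth and nowhere zero, and $\mathrm{d}_x\Psi$ and $\mathrm{d}_y\Psi$ do not vanish on $\{\Psi=0\}$. It is a Fourier integral operator with canonical relation
\[
\Cc=\{(y,\sigma\,\mathrm{d}_y\Psi;\,x,-\sigma\,\mathrm{d}_x\Psi):\Psi(y,x)=0,\ \sigma\neq0\}.
\]
We have $\WF(Rf)\subset\Cc\circ\WF(f)$. The same holds for $\WF_a$ when $Y$, $a$ and $\Psi$ are analytic \cite[Theorems 8.2.13 and 8.5.5]{H1}.

\begin{definition}
Let $\Pi_L:\Cc\to T^*Y$ and $\Pi_R:\Cc\to T^*D$ be the projections. The transform $R$ satisfies the \emph{Bolker condition} if $\Pi_L$ is an injective immersion.
\end{definition}

\begin{theorem}[{\cite{GS,Q}, \cite[Theorem 25.2.3]{H4}}]\label{thm:GS}
Let $R$ satisfy the Bolker condition. Let $\Lambda$ be a pseudodifferential operator on $Y$ of order $r+(n-1)/2$ with compactly supported kernel. Then $(\Lambda R)^*\Lambda R$ is a pseudodifferential operator of order $2r$, which is elliptic at $\Pi_R(c)$ whenever $\Lambda$ is elliptic at $\Pi_L(c)$. In particular, $\Lambda R:H^r_K\to L^2(Y)$ is bounded for compact $K\subset D$.
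\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{MST}}]\label{thm:MST}
Let $R$ satisfy the Bolker condition, with $Y$, $a$ and $\Psi$ analytic. If $f\in\Ec'(D)$, $c\in\Cc$ and $\Pi_L(c)\notin\WF_a(Rf)$, then $\Pi_R(c)\notin\WF_a(f)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.5.6]{H1}}]\label{thm:holmgren}
If a smooth real function $q$ attains its maximum over $\supp f$ at $x$, and $\mathrm{d}q(x)\ne0$, then $(x,\pm\mathrm{d}q(x))\in\WF_a(f)$.
\end{theorem}

\begin{theorem}[{\cite[Chapter VI, Proposition 3.11]{Mal}}]\label{thm:malgrange}
Let $F$ be analytic and not identically zero on a ball. Then every smooth hypersurface contained in $\{F=0\}$ is analytic.
\end{theorem}

\section{Ellipsoid and hyperboloid Radon transforms}\label{sect:theory}

Let $\sym$ be the set of invertible real symmetric $n\times n$ matrices, and let $M\subset\sym$ be a smooth embedded submanifold. Let $S\subset\rn$ be a smooth embedded hypersurface, with unit normal $\nu=\nu(s)$. For a symmetric matrix $B$, put $Q_B(v)=v^TBv$. As in \cite{WHQ}, we define
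\begin{equation}\label{def:R}
R_Mf(s,A,t)=\int 2|A(x-s)|\,\delta\bigl(t-Q_A(x-s)\bigr)f(x)\dd x,\qquad (s,A)\in S\times M,
\end{equation}
and $Y_M=S\times M\times\dot{\rr}$. We write $R_A$ when $M=\{A\}$.

Wherever $x\ne s$, and in particular where $t\neq0$, this is a Radon transform in the sense of section \ref{sect:defns}. Its canonical relation has coordinates $(s,A,x,\sigma)$. With $v=x-s$, the projections are
\begin{equation}\label{proj}
\begin{aligned}
\Pi_L&=\Bigl(s,A,Q_A(v);\ 2\sigma (Av)^T\big|_{T_sS},\ \bigl(B\mapsto-\sigma Q_B(v)\bigr)\big|_{T_AM},\ \sigma\Bigr),\\
\Pi_R&=(x,2\sigma Av).
\end{aligned}
\end{equation}
For $(s,A)\in S\times M$, set
\[
w=A^{-1}\nu(s),\qquad V_A=\rr A+T_AM,\qquad L_{s,A}=\{m\in\rn: m^TBw=0\ \text{for all }B\in V_A\}.
\]
Taking $B=A$ shows that $L_{s,A}\subset T_sS$. Our first main theorem is the following.

\begin{theorem}\label{thm:bolker}
Let $D\subset\rn$ be any open set. Then $R_M:\Ec'(D)\to\Dc'(Y_M)$ satisfies the Bolker condition if and only if there are no $(s,A)\in S\times M$, $m\in L_{s,A}$ and $\lambda\in\rr$ such that
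\begin{equation}\label{pair}
s+m+\lambda w\in D,\qquad s+m-\lambda w\in D,\qquad Q_A(m+\lambda w)\neq0 .
\end{equation}
More precisely, the following hold for all values of $t$.
\begin{enumerate}
\item[(i)] $\Pi_L$ fails to be an immersion at $(s,A,x,\sigma)$ exactly when $x-s\in L_{s,A}$.
\item[(ii)] Two distinct points of $\Cc$ have the same image under $\Pi_L$ exactly when they are of the form $(s,A,s+m\pm\lambda w,\sigma)$, with $m\in L_{s,A}$ and $\lambda\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variables $s$, $A$ and $\sigma$ are components of $\Pi_L$. So $\Pi_L$ is injective, or an immersion, exactly when the same is true for each fixed $(s,A,\sigma)$ of the map
\[
v\longmapsto\Bigl((Av)^T\big|_{T_sS},\ \bigl(Q_B(v)\bigr)_{B\in V_A}\Bigr).
\]
The first component is linear, with kernel $\rr w$. Hence the differential at $v$ has a kernel exactly when $v^TBw=0$ for all $B\in V_A$. This proves (i). Two vectors have the same first component exactly when they can be written $m\pm\lambda w$. Since
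\[
Q_B(m+\lambda w)-Q_B(m-\lambda w)=4\lambda\, m^TBw,
\]
we obtain (ii). The first assertion combines (i), which is the case $\lambda=0$ of \eqref{pair}, with (ii) and the restriction $t\ne0$.
\end{proof}

\begin{remark}
Suppose $D$ is connected and satisfies the tangent plane condition. Then $D$ lies in an open half-space bounded by $s+T_sS$, and so does the midpoint of any two of its points. Thus \eqref{pair} is impossible, and we recover \cite[Theorem 3.1]{WHQ}. If $\dim M=0$, then $L_{s,A}=T_sS$, and $\lambda=0$ gives the converse. The one exception occurs when $n=2$ and $Q_A$ vanishes on each tangent line that meets $D$. The immersion then fails only at the excluded value $t=0$.
\end{remark}

We call $M$ \emph{transitive} if $V_Au=\rn$ for all $A\in M$ and all $u\neq0$. In that case every $L_{s,A}$ is zero.

\begin{corollary}\label{cor:convex}
If $M$ is transitive, then $R_M$ satisfies the Bolker condition for every $S$ and every convex open set $D$ disjoint from $S$. If $M$ consists of definite matrices, the converse also holds.
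\end{corollary}

\begin{proof}
If $m=0$ and $D$ is convex, \eqref{pair} forces $s\in D$. Conversely, suppose that $m\ne0$ is orthogonal to $V_Au$, where $u\neq0$. Let $S$ be a small disc centered at $0$ with normal $Au$, and let $D$ be a small ball about $m$. Then \eqref{pair} holds with $s=0$ and $\lambda=0$.
\end{proof}

\subsection{Visible singularities and mirror points}\label{sect:visible}

From now on, $K$ is a compact set disjoint from $S$, and $f$ is supported in $K$. The quadrics with $t=0$ are then smooth on $K$, and we let $t$ range over $\rr$. This adds nothing when $A$ is definite. The Fourier transform of the data in $t$ is
\begin{equation}\label{FT}
\widehat{R_Af}(s,\sigma)=\bigl\langle f,\ 2|A(\cdot-s)|\,e^{-i\sigma Q_A(\cdot-s)}\bigr\rangle .
\end{equation}
For real $\varphi\in C_c^\infty(S\times M)$, the distribution $\varphi R_Mf$ has compact support, so its Sobolev norms are defined up to equivalence. They may be infinite. We fix smooth positive measures on $S$ and $M$.

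\begin{lemma}\label{lem:band}
For all $a$ and $N$, each of the quantities
\[
\norm{\varphi R_Mf}_{H^a}^2\qquad\text{and}\qquad\int_{S\times M}\int_\rr\varphi^2\ip{\sigma}^{2a}|\widehat{R_Af}(s,\sigma)|^2\dd\sigma\dd s\dd A
\]
is at most a constant times the sum of the other and $\norm{f}_{H^{-N}}^2$.
\end{lemma}

\begin{proof}
Localize in a coordinate patch of $S\times M$, and take the Fourier transform of \eqref{FT} in those coordinates, with dual variable $\zeta$. If $C_0$ is large and $|\zeta|\ge C_0\ip{\sigma}$, the phase is nonstationary and the result is $O(|\zeta|^{-\infty})\norm{f}_{H^{-N}}$. In the remaining region, $1+|\zeta|+|\sigma|$ is comparable to $\ip{\sigma}$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Suppose that $K$ has nonempty interior, and that $\norm{f}_{H^r}\le C\norm{\varphi R_Mf}_{H^a}$ for all smooth $f$ supported in $K$. Then $a\ge r+(n-1)/2$. Moreover, for every interior point $x$ of $K$ and every $\xi\neq0$, there is an $A\in M$ such that the line $x+\rr A^{-1}\xi$ meets $S$.
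\end{proposition}

\begin{proof}
Let $f_\xi=\chi e^{ix\cdot\xi}$, where $\chi\ne0$ is smooth and supported in $K$. By nonstationary phase, $\widehat{R_Af_\xi}(s,\sigma)=O((|\sigma|+|\xi|)^{-\infty})$ unless $|\sigma|$ is comparable to $|\xi|$. By Plancherel's theorem, $\int|\widehat{R_Af_\xi}(s,\sigma)|^2\dd\xi\le C$. So by Lemma \ref{lem:band}, the mean of $\norm{\varphi R_Mf_\xi}_{H^a}^2$ over $\lambda\le|\xi|\le2\lambda$ is $O(\lambda^{2a+1-n})$. Since $\norm{f_\xi}_{H^r}^2$ is comparable to $\lambda^{2r}$, the first claim follows.

If none of the lines meets $S$ and $\chi$ is supported close to $x$, the phase is never stationary. Then $\varphi R_Mf_{\lambda\xi}=O(\lambda^{-\infty})$ in $C^\infty$, which contradicts the estimate.
\end{proof}

\begin{definition}
For $\rho=(x,\xi)$ with $x\notin S$ and $\xi\ne0$, let $Z_\rho$ be the set of $(s,A)\in S\times M$ such that the line $x+\rr A^{-1}\xi$ meets $S$ transversally at $s$. We call $\rho$ \emph{visible} if $Z_\rho\neq\emptyset$.
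\end{definition}

By the implicit function theorem, $Z_\rho$ is locally a graph $s=s(A)$ over $M$, and this graph depends smoothly on $\rho$. A point $(s,A)\in Z_\rho$ determines a point $c=(s,A,x,\sigma)$ of $\Cc$ by $\xi=2\sigma Av$. Since $v\notin T_sS$, the map $\Pi_L$ is an immersion at $c$.

Put $\kappa=\nu^TA^{-1}\nu$. The equation $Q_A(v-2\lambda w)=Q_A(v)$ with $\lambda\neq0$ is equivalent to $\nu\cdot v=\lambda\kappa$. So at most one other point of $\Cc$ has the same image as $c$. That point exists exactly when $\kappa\ne0$ and the vector
\begin{equation}\label{mirror}
v'=v-\frac{2\,\nu\cdot v}{\kappa}\,w
\end{equation}
satisfies $Q_B(v')=Q_B(v)$ for all $B\in T_AM$. In this case we call $(s,A)$ \emph{resonant}, and we call $\rho'=(s+v',2\sigma Av')$ the \emph{mirror covector}. Note that $\nu\cdot v'=-\nu\cdot v$.

We call $(s,A)$ \emph{normal} if $\xi$ is parallel to $\nu(s)$, or equivalently if $\kappa\neq0$ and $v'=-v$. A normal point is resonant for every $M$, and its mirror covector is $(2s-x,-\xi)$.

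\begin{lemma}\label{lem:mirror}
Let $(s,A)\in Z_\rho$, and let $O$ be a neighborhood of $(s,A)$ in $S\times M$. Assume one of the following.
\begin{enumerate}
\item[(a)] $R_Mf\in H^{r+(n-1)/2}_{\mathrm{loc}}(O\times\rr)$, and $\Gamma=\WF^r(f)$.
\item[(b)] $S$ and $M$ are analytic, $R_Mf=0$ on $O\times\rr$, and $\Gamma=\WF_a(f)$.
\end{enumerate}
If $\rho\in\Gamma$, then $(s,A)$ is resonant and $\rho'\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails, and let $\eta=\Pi_L(c)$. The point $x$ lies off the tangent plane at $s$, and so does $x'=s+v'$ in the resonant case. After shrinking $O$, the Bolker condition therefore holds on a small ball about each of them. Let $f_0$ and $f_1$ be smooth cutoffs of $f$ to these balls, equal to $f$ near their centers. Take $f_1=0$ if $(s,A)$ is not resonant.

(a) Write $f_1=f_1'+f_1''$, with both terms supported in the ball about $x'$, $f_1'\in H^r$ and $\rho'\notin\WF(f_1'')$. Then $\eta\notin\WF(R_M(f-f_0-f_1'))$. Take $\Lambda$ as in Theorem \ref{thm:GS}, elliptic at $\eta$ and supported microlocally close to it. Then $\Lambda R_M$ maps each of $f$, $f-f_0-f_1'$ and $f_1'$ into $L^2$, so $\Lambda R_Mf_0\in L^2$. By duality, $(\Lambda R_M)^*\Lambda R_Mf_0\in H^{-r}$ near $x$. Ellipticity gives $\rho\notin\WF^r(f)$.

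(b) No point of $\Pi_L^{-1}(\eta)$ lies over $\WF_a(f-f_0)$. Hence $\eta\notin\WF_a(R_M(f-f_0))$, and so $\eta\notin\WF_a(R_Mf_0)$. Theorem \ref{thm:MST} gives $\rho\notin\WF_a(f)$.
\end{proof}

We also record a standard compactness argument.

\begin{lemma}\label{lem:compact}
Suppose that $\varphi R_M$ is injective on $H^r_K$, and that
\begin{equation}\label{stab-weak}
\norm{f}_{H^r}\le C\bigl(\norm{\varphi R_Mf}_{H^{r+(n-1)/2}}+\norm{f}_{H^{r-1/2}}\bigr),\qquad f\in H^r_K .
\end{equation}
Then \eqref{stab} holds.
\end{lemma}

\begin{proof}
Otherwise there are $f_j$ with $\norm{f_j}_{H^r}=1$ whose data tend to zero in $H^{r+(n-1)/2}$. A subsequence converges weakly in $H^r$ and strongly in $H^{r-1/2}$. Its limit lies in the kernel, and is nonzero by \eqref{stab-weak}.
\end{proof}

\subsection{Examples}

\begin{example}[Spheroids]
Let $n=3$ and $M=\{\mathrm{diag}(1,a,1):0<a<1\}$, the family of spheroids considered for ultrasound in \cite{WHQ}. Here $V_Aw$ is spanned by $\nu$ and $\nu_2e_2$. On a cylinder parallel to $e_2$ we have $L_{s,A}=T_sS$, so the tangent plane condition is still necessary. If $\nu$ is nowhere parallel or orthogonal to $e_2$, then $L_{s,A}=T_sS\cap e_2^\perp$. A convex $D$ then needs to avoid only one tangent line at each point of $S$.
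\end{example}

\begin{example}[Hankel matrices]\label{ex:hankel}
Let $M$ be the set of positive definite Hankel matrices $(b_{i+j})$ of trace one. It has dimension $2n-2$, and $V_A$ is the space of all Hankel matrices. A vector $m$ is orthogonal to $V_Au$ exactly when the product of the polynomials $\sum m_iz^i$ and $\sum u_jz^j$ is zero. So $M$ is transitive. This is the classical example of a nonsingular symmetric bilinear map \cite{Hopf}.
\end{example}

\begin{example}[Visibility is not enough]\label{ex:coxeter}
This is a variant of the Coxeter systems of \cite{AQ}. Let $M$ be the set of positive diagonal matrices, and let $S$ be the set of points with exactly one zero coordinate. Let $K=\{x:1\le|x_j|\le2\text{ for all }j\}$. Every covector over $K$ is visible: if $\xi_j\ne0$, choose $A$ so that $A^{-1}\xi$ is nearly parallel to $e_j$. Yet $R_Mf=0$ for every $f$ that is odd in each variable.
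\end{example}

\section{Closed measurement surfaces}\label{sect:closed}

In this section, $\Omega\subset\rn$ is a bounded open set with smooth boundary $S$ and outward normal $\nu$. It need not be convex or connected, and $K$ may have points on both sides of $S$.

\subsection{Injectivity}

\begin{theorem}\label{thm:inj}
For every $A\in\sym$, the transform $R_A$ is injective on $\Ec'(\rn\setminus S)$.
\end{theorem}

\begin{proof}[Proof when $S$ is analytic]
Suppose that $f\ne0$ and $R_Af=0$, and write $Q=Q_A$. Take $x\in\supp f$. The lines through $x$ that meet $\Omega$ form a nonempty open set, so $Q(x-s)\neq0$ for some $s\in S$. After replacing $A$ by $-A$ if necessary,
\[
t_0=\max\{Q(x-s):x\in\supp f,\ s\in S\}>0 .
\]
Let the maximum be attained at $(x_0,s_0)$, and put $v=x_0-s_0$. Since $s_0$ is a critical point on $S$, the vector $Av$ is parallel to $\nu(s_0)$. Since $v^TAv>0$, the vector $v$ is transversal to $S$. So $(s_0,A)$ is a normal point of $Z_\rho$ for $\rho=(x_0,Av)$.

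Theorem \ref{thm:holmgren} gives $\rho\in\WF_a(f)$, and Lemma \ref{lem:mirror} then gives $2s_0-x_0\in\supp f$. Hence, for every $s\in S$,
\[
2t_0\ge Q(x_0-s)+Q(2s_0-x_0-s)=2t_0+2Q(s-s_0).
\]
But the line $s_0+\rr v$ enters $\Omega$, so it meets $S$ at a second point $s$. At that point $Q(s-s_0)>0$, which is a contradiction.
\end{proof}

The next lemma completes the proof, since it shows that a counterexample would force $S$ to be analytic. It applies to hypersurfaces that need not be closed.

\begin{lemma}\label{lem:analytic}
Let $S'$ be a smooth hypersurface, and let $f\neq0$ have compact support disjoint from $S'$. If $R_Af=0$ on $S'\times\rr$, then $S'$ is analytic.
\end{lemma}

\begin{proof}
Take a ball centered on $S'$ whose closure misses $\supp f$. For $y$ in this ball, consider
\begin{equation}\label{moments}
F_j(y,A)=\bigl\langle f,\ 2|A(\cdot-y)|\,Q_A(\cdot-y)^j\bigr\rangle,\qquad j\ge0 .
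\end{equation}
These functions are analytic. They are the moments of the compactly supported distribution $R_Af(y,\cdot)$, so they vanish for $y\in S'$. If they all vanished throughout the ball, then $R_Af$ would vanish for all centers on a small sphere. This contradicts the analytic case of Theorem \ref{thm:inj}. So Theorem \ref{thm:malgrange} applies to some $F_j(\cdot,A)$.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{thm:closed}
Let $M$ be any submanifold of $\sym$. Suppose that for every $x\in K$ and $\xi\ne0$ there is an $A\in M$ such that the line $x+\rr A^{-1}\xi$ meets $\Omega$. Then there is a cutoff $\varphi\in C_c^\infty(M)$ such that \eqref{stab} holds
\begin{enumerate}
\item[(a)] for all $r<1$;
\item[(b)] for all $r\in\rr$, if $A$ can always be chosen with $\xi^TA^{-1}\xi\ne0$;
\item[(c)] for all $r\in\rr$, if $K\subset\Omega$.
\end{enumerate}
\end{theorem}

The hypothesis holds if every covector over $K$ is visible, and it is automatic if $K\subset\Omega$. Case (b) includes all families of ellipsoids.

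We first fix notation. The hypotheses are open conditions, so they also hold on a compact neighborhood $K'$ of $K$ that misses $S$. By compactness, we can choose $\varphi$ so that on $K'$ they can be met with $\varphi(A)\ne0$. All constants below are uniform for $A\in\supp\varphi$. Write $Q=Q_A$, $G=A^{-1}$ and $P=\dv G\nabla$. Let $W$ be a bounded neighborhood of $S$ whose closure misses $K'$. We denote the $L^2$ norms on $S$, $W$ and $\Omega$ by subscripts.

An \emph{amplitude} is a function $a(y,x,\sigma)$ whose derivatives of each order in $(y,x)$ are bounded near $\overline W\times K'$, uniformly for $|\sigma|\ge1$. For $g$ supported in $K'$, put
\[
T_ag(y,\sigma)=|\sigma|^{n/2}\bigl\langle g,\ a(y,\cdot,\sigma)\,e^{-i\sigma Q(\cdot-y)}\bigr\rangle .
\]

\begin{lemma}\label{lem:T}
For every amplitude $a$ and every $\mu\in\rr$,
\[
\int_{|\sigma|\ge1}\Bigl(|\sigma|^{2\mu-1}\norm{T_ag}_W^2+|\sigma|^{2\mu-2}\norm{T_ag}_S^2\Bigr)\dd\sigma\le C\norm{g}_{H^\mu}^2 .
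\]
\end{lemma}

\begin{proof}
Cut off $a$ to a fixed compact subset of $\{x\ne y\}$. The mixed Hessian of the phase is invertible, so $T_a$ is bounded on $L^2$, uniformly in $\sigma$ \cite[Chapter IX, \S1]{Stein}. By nonstationary phase, $T_a(e^{ix\cdot\xi})=O((|\sigma|+|\xi|)^{-\infty})$ outside a shell $C_0^{-1}|\sigma|\le|\xi|\le C_0|\sigma|$. If $g_\sigma$ is the Fourier projection of $g$ to that shell, then for every $N$,
\[
\norm{T_ag}_W\le C\norm{g_\sigma}_{L^2}+C_N|\sigma|^{-N}\norm{g}_{H^{-N}} .
\]
Squaring and integrating bounds the first term. The second follows from the trace inequality $\norm{u}_S^2\le C\norm{u}_W(\norm{u}_W+\norm{\nabla u}_W)$, because each component of $\sigma^{-1}\nabla_yT_ag$ is again of the form $T_{a'}g$.
\end{proof}

Now define, for $y\in\rn$,
\begin{gather*}
h(y,\sigma)=\ip{g,e^{-i\sigma Q(\cdot-y)}},\qquad U=|\sigma|^{n/2}h,\qquad E(\sigma)=\norm{U(\cdot,\sigma)}_\Omega^2,\\
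\Nc_\mu(g)^2=\int_\rr\ip{\sigma}^{2\mu+n-1}\norm{h(\cdot,\sigma)}_S^2\dd\sigma .
\end{gather*}
The function $U$ is smooth for $\sigma\ne0$. Writing a dot for $\partial_\sigma$, direct differentiation gives
\begin{equation}\label{schrodinger}
PU=-4i\sigma^2\dot U .
\end{equation}
This is a Schr\"odinger equation in the time variable $1/(4\sigma)$.

For $s\in S$, the function $h(s,\cdot)$ is the Fourier transform of a distribution supported in a fixed bounded interval. Multiplication by $t$ is bounded on such distributions in every Sobolev norm, so
\begin{equation}\label{tang1}
\int_\rr\ip{\sigma}^{2\mu+n-1}\norm{\dot h}_S^2\dd\sigma\le C\Nc_\mu(g)^2 .
\end{equation}
Replacing $g$ by $Pg$ replaces $h$ by $-4i\sigma^2\dot h-2in\sigma h$. Hence
\begin{equation}\label{Pg}
\Nc_{\mu-2}(Pg)\le C\Nc_\mu(g).
\end{equation}
The argument of Lemma \ref{lem:band}, applied for fixed $A$ and $\sigma$, bounds the tangential gradient:
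\begin{equation}\label{tang2}
\norm{\nabla_Sh}_S\le C\ip{\sigma}\norm{h}_S+C_N\ip{\sigma}^{-N}\norm{g}_{H^{-N}} .
\end{equation}

The key step is that the data control the flux of mass through $S$.

\begin{proposition}\label{prop:flux}
For every $\mu\in\rr$ and $g\in H^\mu_{K'}$,
\[
\int_{|\sigma|\ge1}|\sigma|^{2\mu}|\dot E(\sigma)|\dd\sigma\le C\Nc_\mu(g)\bigl(\Nc_\mu(g)+\norm{g}_{H^\mu}\bigr).
\]
\end{proposition}

\begin{proof}
Let $X$ be a real vector field, compactly supported in $W$, that equals $G\nu$ on $S$. Then $X\cdot\nu=\kappa$ on $S$. By \eqref{schrodinger}, $\partial_\sigma|U|^2=-(2\sigma^2)^{-1}\dv\im(\bar UG\nabla U)$. Therefore
\[
|\dot E|\le\frac1{2\sigma^2}\norm{U}_S\norm{XU}_S .
\]
By the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{neumann}
\int_{|\sigma|\ge1}|\sigma|^{2\mu-3}\norm{XU}_S^2\dd\sigma\le C\bigl(\Nc_\mu(g)^2+\norm{g}_{H^\mu}^2\bigr).
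\end{equation}
Put
\[
I=\norm{U}_S^2+\norm{\dot U}_S^2+\sigma^{-2}\norm{\nabla_SU}_S^2+\norm{U}_W^2+\norm{\dot U}_W^2+\sigma^{-2}\norm{\nabla U}_W^2 .
\]
By \eqref{tang1}, \eqref{tang2} and Lemma \ref{lem:T}, the integral $\int_{|\sigma|\ge1}|\sigma|^{2\mu-1}I\dd\sigma$ is bounded by the right side of \eqref{neumann}.

Apply the divergence theorem on $\Omega$ to the field $2\re\bigl((X\bar U)\,G\nabla U\bigr)-(\nabla\bar U^TG\nabla U)X$. This gives
\begin{equation}\label{rellich}
\int_S\Bigl(2|XU|^2-\kappa\,\nabla\bar U^TG\nabla U\Bigr)=2\re\int_\Omega PU\,X\bar U+O\bigl(\norm{\nabla U}_W^2\bigr).
\end{equation}
The Hermitian form $q(\zeta)=\kappa\,\bar\zeta^TG\zeta-|\nu^TG\zeta|^2$ does not change when a multiple of $\nu$ is added to $\zeta$. So the integrand on the left of \eqref{rellich} equals $|XU|^2-q(\nabla_SU)$. This remains true where $\kappa=0$, so no condition on the signature of $A$ is needed.

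Next, let $J(\sigma)=\im\int_\Omega U\,X\bar U$. Differentiating in $\sigma$ and integrating by parts gives
\[
\dot J=2\im\int_\Omega\dot U\,X\bar U-\im\int_\Omega(\dv X)\,U\dot{\bar U}+\im\int_S\kappa\,U\dot{\bar U}.
\]
By \eqref{schrodinger}, the integral term on the right of \eqref{rellich} is $8\sigma^2\im\int_\Omega\dot U\,X\bar U=4\sigma^2(\dot J+O(I))$. Altogether,
\[
\sigma^{-2}\norm{XU}_S^2\le4\dot J+CI,\qquad |J|\le C|\sigma|I .
\]
Multiply the first inequality by $|\sigma|^{2\mu-1}\beta(\sigma/\lambda)$, where $0\le\beta\in C_c^\infty(\rr)$ equals one near zero, and integrate over $|\sigma|\ge1$. Integrate the term $\dot J$ by parts. The derivative of the weight is $O(|\sigma|^{2\mu-2})$, uniformly in $\lambda$, and $|J(\pm1)|\le C\norm{g}_{H^\mu}^2$. Letting $\lambda\to\infty$ proves \eqref{neumann}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Theorem \ref{thm:inj} and Lemma \ref{lem:compact}, it suffices to prove \eqref{stab-weak}. Let $f\in H^r_K$ and $\mu=r-1$.

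\emph{Step 1: removing the weight.} Let $g=\chi\ip{\nabla}f$, where $\chi$ is smooth, supported in $K'$ and equal to one near $K$. By pseudolocality, $\norm{f}_{H^r}\le C(\norm{g}_{H^\mu}+\norm{f}_{H^{r-1/2}})$. For $y$ near $\overline W$, stationary phase gives
\[
\ip{\nabla}\bigl(\chi e^{-i\sigma Q(\cdot-y)}\bigr)=\bigl(2|\sigma||A(\cdot-y)|\chi+b\bigr)e^{-i\sigma Q(\cdot-y)},
\]
where $b$ is an amplitude. So $h=|\sigma|\widehat{R_Af}+|\sigma|^{-n/2}T_bf$ on $S$ for $|\sigma|\ge1$. Lemma \ref{lem:T}, with exponent $r-1/2$, now gives
\begin{equation}\label{compare}
\Nc_{r-1}(g)+\norm{f}_{H^{r-1/2}}\simeq\Bigl(\int_\rr\ip{\sigma}^{2r+n-1}\norm{\widehat{R_Af}}_S^2\dd\sigma\Bigr)^{1/2}+\norm{f}_{H^{r-1/2}},
\end{equation}
where $\simeq$ means that each side is at most a constant times the other. In view of Lemma \ref{lem:band}, it remains to prove
\begin{equation}\label{goal}
\norm{g}_{H^\mu}^2\le C\int_M\varphi^2\,\Nc_\mu(g)\bigl(\Nc_\mu(g)+\norm{g}_{H^\mu}\bigr)\dd A+C\norm{g}_{H^{\mu-1/2}}^2 .
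\end{equation}
Indeed, $\norm{g}_{H^\mu}$ is finite, so it can be absorbed on the left.

\emph{Step 2: the mass in an open set.} Let $\phi\in C_c^\infty(\rn\setminus K')$ be real, and let $\ell\in\rr$. Then
\begin{equation}\label{observe}
\int_{|\sigma|\ge1}|\sigma|^{2\ell-1}\norm{\phi U}_{L^2}^2\dd\sigma=(\mathcal B_{A,\ell}\,g,g)_{L^2},
\end{equation}
where $\mathcal B_{A,\ell}$ has kernel
\[
\int_{|\sigma|\ge1}\int_{\rn}|\sigma|^{2\ell+n-1}\phi(y)^2e^{2i\sigma(z-x)^TA(m-y)}\dd y\dd\sigma,\qquad m=\tfrac12(x+z).
\]
The kernel is smooth for $z\ne x$. For $m$ near $K'$, substitute $\xi=2\sigma A(m-y)$. We find that, near $K'$, $\mathcal B_{A,\ell}$ is a pseudodifferential operator whose Weyl symbol is a positive constant times
\[
\int_{|\sigma|\ge1}|\sigma|^{2\ell-1}\phi\Bigl(m-\frac{G\xi}{2\sigma}\Bigr)^2\dd\sigma .
\]
For large $\xi$, this symbol is homogeneous of degree $2\ell$. It is nonnegative, and it is positive when the line $m+\rr G\xi$ meets $\{\phi\ne0\}$.

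\emph{Step 3: cases (a) and (b).} In case (a), take $k=0$. In case (b), take an integer $k\ge0$ with $\mu-2k<0$. In both cases, $\ell=\mu-2k$ is negative.

A line that meets $\Omega$ has points of $\Omega$ arbitrarily close to $S$, so it meets $\Omega\setminus K'$. By compactness, we can choose $\phi\in C_c^\infty(\Omega\setminus K')$ such that
\[
\mathcal B=\int_M\varphi^2\,P^k\,\mathcal B_{A,\ell}\,P^k\dd A
\]
has positive principal symbol over $K'$. Its order is $2\mu$.

Let $E_k$ be the function $E$ formed from $P^kg$. We have $E_k(\sigma)\le E_k(1)+\int_1^\sigma|\dot E_k|$ for $\sigma\geq1$, and similarly for $\sigma\le-1$. Since $\ell<0$, Fubini's theorem gives
\[
\int_{|\sigma|\ge1}|\sigma|^{2\ell-1}E_k\dd\sigma\le\frac1{2|\ell|}\Bigl(E_k(1)+E_k(-1)+\int_{|\sigma|\ge1}|\sigma|^{2\ell}|\dot E_k|\dd\sigma\Bigr).
\]
Here $E_k(\pm1)\le C\norm{g}_{H^{\mu-1/2}}^2$. By \eqref{observe}, Proposition \ref{prop:flux} and \eqref{Pg}, the quantity $(\mathcal Bg,g)_{L^2}$ is bounded by the right side of \eqref{goal}. G\aa rding's inequality proves \eqref{goal}.

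\emph{Step 4: case (c).} By (a), we may assume that $\mu\ge0$, so $g\in L^2$. Also $K'\subset\Omega$. The Fourier transform of $U$ in $y$ is $c_\pm e^{i\xi^TG\xi/(4\sigma)}\hat g(\xi)$, where $c_\pm$ depends on the sign of $\sigma$ and $|c_\pm|^2=c_A:=\pi^n/|\det A|$. Thus $\norm{U}_{L^2}^2=c_A\norm{g}_{L^2}^2$, and $U\to c_\pm g$ in $L^2$ as $\sigma\to\pm\infty$. It follows that
\[
\norm{U(\cdot,\sigma)}_{L^2(\rn\setminus\Omega)}^2=c_A\norm{g}_{L^2}^2-E(\sigma)\le\int_{|\tau|\ge|\sigma|}|\dot E(\tau)|\dd\tau .
\]
If $\mu=0$, take $\sigma=1$. Proposition \ref{prop:flux} then gives \eqref{goal}.

If $\mu>0$, multiply by $|\sigma|^{2\mu-1}$ and integrate over $|\sigma|\geq1$. The right side becomes at most $\mu^{-1}\int_{|\tau|\ge1}|\tau|^{2\mu}|\dot E|\dd\tau$. Choose $\phi$ supported outside $\overline\Omega$ and nonzero on a large sphere that encloses $\Omega$. Then $\mathcal B_{A,\mu}$ is elliptic over $K'$, and \eqref{goal} follows as in Step 3.
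\end{proof}

\subsection{The threshold $r=1$}

For hyperboloids, a reflection can rescale a null covector. A periodic chain of reflections can therefore produce arbitrarily long sequences of cancelling wave packets.

\begin{proposition}\label{prop:threshold}
Let $n=2$ and $Q_A(v)=v_1v_2$. There are $\Omega$ and $K$ such that every line through $K$ meets $\Omega$, but \eqref{stab} fails for $R_A$ with $r=1$.
\end{proposition}

\begin{proof}
Let $p_1=(1,1)$, $p_2=(-1,1)$, $p_3=(-1,-1)$ and $p_4=(1,-1)$. Let $l_j$ be the line through $p_j$ of slope $k_j$, where $(k_1,\dots,k_4)=(-2,1,-1,1)$. The indices of $p_j$, $l_j$, $k_j$ and of $\tau_j$, $z_j$, $\theta_j$ below are read modulo four. The lines bound a convex quadrilateral. Rounding its corners slightly gives a domain $\Omega_0$.

The involution $\tau_j(p_j+v)=p_j+(v_2/k_j,\,k_jv_1)$ preserves area, and $Q_A(\tau_jx-s)=Q_A(x-s)$ for $s\in l_j$. The points
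\[
z_0=(1,-15),\quad z_1=(9,1),\quad z_2=(-1,11),\quad z_3=(-13,-1)
\]
satisfy $\tau_jz_{j-1}=z_j$. The linear part of $\tau_4\tau_3\tau_2\tau_1$ is $\mathrm{diag}(2,1/2)$. Let $K$ be the union of four small closed discs about the $z_j$.

Obtain $\Omega_1$ from a very large annulus of width one, centered at the origin, by removing thin strips about the lines $x_1=\pm1$ and $x_2=\pm1$ and rounding the corners. Put $\Omega=\Omega_0\cup\Omega_1$. A line through $K$ that misses $\Omega_1$ passes through two gaps on opposite sides of the annulus. It therefore crosses a coordinate axis within distance $5/4$ of the origin, and so it meets $\Omega_0$.

Fix $N$. Let $g_0=\psi e^{i\lambda x_1}$, where $\psi$ is a smooth bump function near $z_0$ with $\norm{\psi}_{L^2}=1$. Put $g_j=-g_{j-1}\circ\tau_j$ for $1\le j\le N$. Then $g_j$ is a bump function near $z_j$ times $e^{i\lambda\xi_j\cdot x}$, where
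\[
\xi_0=(1,0),\quad \xi_1=(0,-\tfrac12),\quad \xi_2=(-\tfrac12,0),\quad \xi_3=(0,\tfrac12),\quad \xi_{j+4}=\tfrac12\xi_j .
\]
The line $z_j+\rr G\xi_j$ meets $S$ only at $p_j$ and $p_{j+1}$.

Fix cutoffs $\theta_j$ on $S$, with disjoint supports contained in $l_j$, and equal to one near $p_j$. Let $h_j$ be the function $h$ formed from $g_j$. If the support of $\psi$ is small enough, depending on $N$, then all $g_j$ are supported in $K$. Moreover, nonstationary phase gives $h_j=(\theta_j+\theta_{j+1})h_j$ on $S$, up to an error $O((\lambda+|\sigma|)^{-\infty})$. By construction, $\theta_j(h_{j-1}+h_j)=0$. So, up to such errors,
\[
h_0+\dots+h_N=\theta_0h_0+\theta_{N+1}h_N\quad\text{on }S .
\]
The disc about $z_j$ misses $l_j$ and $l_{j+1}$, so Theorem \ref{thm:GS} applies to both terms. Hence $\tilde g=\sum g_j$ satisfies $\limsup_{\lambda\to\infty}\Nc_0(\tilde g)\le C$, with $C$ independent of $N$.

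Finally, let $f=\sum g_j/(\lambda|\xi_j|)$. The $\xi_j$ are distinct, so $\norm{f}_{H^1}^2\to N+1$ as $\lambda\to\infty$. Both $f$ and $\chi\ip{\nabla}f-\tilde g$ tend to zero in $H^{1/2}$, and Lemma \ref{lem:T} gives $\Nc_0(\cdot)\le C\norm{\cdot}_{H^{1/2}}$. By \eqref{compare} and Lemma \ref{lem:band}, $\limsup\norm{R_Af}_{H^{3/2}}\le C$. Since $N$ is arbitrary, \eqref{stab} fails.
\end{proof}

\section{Arbitrary measurement surfaces}\label{sect:general}

We now let $S$ be any smooth hypersurface, and we use the variation of $A$ to separate singularities from their mirror images. Normal points are resonant for every $M$, so they need a separate argument.

\begin{definition}
The pair $(S,M)$ is \emph{nonresonant} if the following hold.
\begin{enumerate}
\item[(N1)] For every $\rho$, the resonant points that are not normal have empty interior in $Z_\rho$.
\item[(N2)] For every $\xi\ne0$, the line $\rr A^{-1}\xi$ is not constant on any nonempty open subset of $M$.
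\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:nonres}
Let $(S,M)$ be nonresonant, and suppose that every covector over $K$ is visible. Then there is a $\varphi\in C_c^\infty(S\times M)$ such that \eqref{stab} holds for all $r\in\rr$. Moreover, every distribution $f$ supported in $K$ with $\varphi R_Mf\in H^{r+(n-1)/2}$ belongs to $H^r$.
\end{theorem}

\begin{theorem}\label{thm:generic}
Let $S$ be any smooth hypersurface.
\begin{enumerate}
\item[(a)] If $M$ is transitive, then $(S,M)$ is nonresonant.
\item[(b)] Let $k\ge1$, and let $\theta\mapsto A(\theta)$ be a smooth map from an open set $\Theta\subset\rr^k$ to the symmetric matrices. Put $N=2n+k$. For a tuple $\mathbf B=(B_0,\dots,B_N)$ of symmetric matrices, let
\[
A_{\mathbf B}(\theta)=A(\theta)+\sum_{j=0}^N\theta_1^{\,j}B_j .
\]
Then, for Lebesgue almost every $\mathbf B$, the pair $(S,M)$ is nonresonant whenever $M\subset\sym$ is the image of an open subset of $\Theta$ on which $A_{\mathbf B}$ is an embedding.
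\end{enumerate}
\end{theorem}

Part (a) applies to Example \ref{ex:hankel}. Part (b) applies, in particular, to the embedded arcs of almost every polynomial curve of degree $2n+1$. The next lemma lets us prove injectivity without assuming that $M$ is analytic.

\begin{lemma}\label{lem:envelope}
Let $\mathcal F$ be a family of analytic functions on $\sym$ that vanish on a smooth submanifold $M'$. Then each point in a dense subset of $M'$ has a neighborhood in $M'$ that is contained in an analytic submanifold on which all of $\mathcal F$ vanishes.
\end{lemma}

\begin{proof}
Fix a nonempty open subset of $M'$. Among the connected analytic submanifolds of $\sym$ that contain a nonempty open piece $M''$ of that subset, choose one, $\widetilde M$, of least dimension. Suppose that some $F\in\mathcal F$ is not identically zero on $\widetilde M$.

Shrink $M''$ into an analytic chart of $\widetilde M$. Take a derivative of $F$ in this chart, of least order, that does not vanish identically on $M''$. It has the form $\partial_iF_1$, where $F_1=0$ on $M''$. Near a point of $M''$ where $\partial_iF_1\neq0$, the set $\{F_1=0\}$ is an analytic hypersurface of $\widetilde M$ that contains an open piece of $M''$. This contradicts minimality.
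\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonres}]
By compactness, choose $\varphi$ so that $O=\{\varphi\ne0\}$ meets $Z_\rho$ for every $\rho$ over $K$. Call a closed conic set $\Gamma$ of nonzero covectors over $K$ \emph{mirror invariant} if, for each $\rho\in\Gamma$, every point of $Z_\rho\cap O$ is resonant and has its mirror covector in $\Gamma$.

\emph{Step 1: a mirror invariant set is empty.} Suppose otherwise. Fix $\xi$ such that the compact set $\Gamma_\xi=\{x:(x,\xi)\in\Gamma\}$ is nonempty, and choose $x\in\Gamma_\xi$ with $|x|$ maximal. Let $\rho=(x,\xi)$.

The points of $Z_\rho\cap O$ that are not normal form an open set of resonant points. By (N1), there are none. Write $Z_\rho$ as a graph $s=s(A)$ over a connected neighborhood of a point $A_0$, with the graph contained in $O$. Since $\xi$ is normal to $S$ along this graph, $c=\xi\cdot(x-s(A))$ is constant. It is nonzero by transversality. Hence
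\[
s(A)=x-c\,\gamma(A),\qquad\text{where }\gamma(A)=\frac{A^{-1}\xi}{\xi^TA^{-1}\xi}.
\]
For $A_1$ near $A_0$, it follows that $\rho_1=(x-2c\gamma(A_1),-\xi)\in\Gamma$.

The point $(s(A_1),A_1)$ lies in $Z_{\rho_1}\cap O$. By the implicit function theorem, there is a connected neighborhood $\mathcal U$ of $A_0$ such that, for every $A_1\in\mathcal U$, the set $Z_{\rho_1}\cap O$ contains a graph over all of $\mathcal U$ through this point. Repeat the argument of the last paragraph for $\rho_1$. The constant is again $c$, and $\gamma$ is replaced by $-\gamma$. We obtain
\[
x+2c\bigl(\gamma(A_2)-\gamma(A_1)\bigr)\in\Gamma_\xi\qquad\text{for all }A_1,A_2\in\mathcal U .
\]
By (N2), we can take $\gamma(A_1)\ne\gamma(A_2)$. Exchanging $A_1$ and $A_2$ shows that $x$ is the midpoint of two distinct points of $\Gamma_\xi$. This contradicts the maximality of $|x|$.

\emph{Step 2: regularity.} If $\varphi R_Mf\in H^{r+(n-1)/2}$, then $\WF^r(f)$ is mirror invariant by Lemma \ref{lem:mirror}(a). So $f\in H^r$. Thus the Banach space $\{f\in H^{r-1/2}_K:\varphi R_Mf\in H^{r+(n-1)/2}\}$, with the graph norm, is contained in $H^r$. The closed graph theorem gives \eqref{stab-weak}.

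\emph{Step 3: injectivity.} Suppose that $\varphi R_Mf=0$ and $f\neq0$. We show that $\WF_a(f)$ is mirror invariant. Let $\rho\in\WF_a(f)$ and $(s,A)\in Z_\rho\cap O$, and take a product neighborhood $S'\times M'\subset O$ of $(s,A)$. By Lemma \ref{lem:analytic}, $S'$ is analytic.

Apply Lemma \ref{lem:envelope} to the functions $F_j(s',\cdot)$ of \eqref{moments}, for all $s'\in S'$ and $j\ge0$. For $A'$ in a dense subset of $M'$, we obtain an analytic manifold $\widetilde M$ that contains a neighborhood of $A'$ in $M$, and such that $R_{\widetilde M}f=0$ for centers in $S'$. By Lemma \ref{lem:mirror}(b), the point $(s(A'),A')$ of $Z_\rho$ is resonant for $\widetilde M$, and its mirror covector lies in $\WF_a(f)$. Since $T_{A'}M\subset T_{A'}\widetilde M$, it is also resonant for $M$.

Now let $A'\to A$. The mirror points stay in $K$, so by \eqref{mirror} the number $\kappa$ stays away from zero. Both conclusions therefore pass to the limit $(s,A)$.

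By Step 1, $\WF_a(f)=\emptyset$. So $f$ is analytic and compactly supported, and hence $f=0$. This contradiction proves injectivity, and Lemma \ref{lem:compact} gives \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
(a) By Theorem \ref{thm:bolker}(ii), a resonant point has $v+v'\in L_{s,A}=\{0\}$, so it is normal. This gives (N1). If (N2) failed near $A$, differentiation would give $Bu\in\rr\xi$ for $u=A^{-1}\xi$ and all $B\in V_A$. This contradicts transitivity.

(b) Let $d$ be the dimension of the space of tuples $\mathbf B$, and put $A_j=\partial_{\theta_1}^jA_{\mathbf B}(\theta)$. For fixed $\theta$, the map $\mathbf B\mapsto(A_0,\dots,A_N)$ is an affine bijection. So we may use $(\theta,A_0,\dots,A_N)$ as coordinates in place of $(\theta,\mathbf B)$.

To treat (N1), let $\mathcal P$ be the set of $(\theta,\mathbf B,s,x)$, with $s\in S$ and $x\in\rn$, such that $A_0$ is invertible, $v=x-s\notin T_sS$, $\kappa\ne0$ and $v'\ne-v$. Here $\kappa$ and $v'$ are formed with $A_0$. This is a manifold of dimension $d+k+2n-1$.

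Given a point of $\mathcal P$, put $\xi=A_0v$ and $A^\epsilon=A_{\mathbf B}(\theta+\epsilon e_1)$. For small $\epsilon$, let $s_\epsilon$ be the point near $s$ where $x+\rr(A^\epsilon)^{-1}\xi$ meets $S$. Let $v_\epsilon=x-s_\epsilon$, and define $v'_\epsilon$ by \eqref{mirror} at $(s_\epsilon,A^\epsilon)$. Both vectors are smooth functions of $(s,x,A_0,A^\epsilon)$. Resonance implies the vanishing of
\[
\omega(\epsilon)=Q_{\partial_\epsilon A^\epsilon}(v_\epsilon)-Q_{\partial_\epsilon A^\epsilon}(v'_\epsilon).
\]
For $0\le j<N$, we have
\[
\omega^{(j)}(0)=Q_{A_{j+1}}(v)-Q_{A_{j+1}}(v')+\bigl(\text{a function of }s,x,A_0,\dots,A_j\bigr).
\]
Since $v'\ne\pm v$, the linear functional $B\mapsto Q_B(v)-Q_B(v')$ is nonzero. So the $N$ equations $\omega^{(j)}(0)=0$ have independent differentials, and they define a submanifold of $\mathcal P$ of dimension $d-1$. Its projection to the space of tuples has measure zero. This projection contains every $\mathbf B$ for which (N1) fails.

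If (N2) fails, there are $\theta$ and a unit vector $u$ such that $A_0$ is invertible and $A_ju\in\rr A_0u$ for $1\le j\le N$. The map $B\mapsto Bu$ is onto $\rn$, so these are $N(n-1)$ independent conditions on $(\theta,\mathbf B,u)$. They define a manifold of dimension $d+k+n-1-N(n-1)<d$. Its projection also has measure zero.
\end{proof}

\section{Conclusions and further work}

Theorem \ref{thm:bolker} decides the Bolker condition for $R_M$ for all $S$, $M$ and $D$. Theorems \ref{thm:closed}, \ref{thm:nonres} and \ref{thm:generic} show that, for closed surfaces and for generic families of matrices, visibility gives injectivity and optimal $L^2$ stability even when mirror points are present.

We do not have a complete characterization of stability. Our sufficient conditions and the necessary condition in Proposition \ref{prop:necessary} differ for lines that meet $S$ only tangentially, and at boundary points of $K$. When $S$ is not closed and $(S,M)$ fails to be nonresonant, Example \ref{ex:coxeter} shows that a further condition is needed, and we do not know its exact form. For closed $S$, we have not settled the range $r>1$ outside cases (b) and (c) of Theorem \ref{thm:closed}. Finally, our injectivity and stability results assume that the support of $f$ does not touch $S$.

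\end{document}
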